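\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HST}{\mathbf{HST}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\TT}{\mathbf{TT}}
\newcommand{\IP}{\mathbf{IP}}
\newcommand{\dS}{\mathbb S}
\newcommand{\dI}{\mathbb I}
\newcommand{\dH}{\mathbb H}
\newcommand{\dL}{\mathbb L}
\newcommand{\dN}{\mathbb N}
\newcommand{\sN}{{}^*\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sg}[1]{{}^\sigma\!#1}
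\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\sq}{\subseteq}
\newcommand{\sqs}{\sqsubseteq}

\title{The axiom of choice in fully saturated\\ nonstandard universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hrb\'a\v cek set theory $\HST$ combines Collection for external sets with Saturation for all well-orderable families of internal sets. It refutes the well-ordering principle, and is commonly described as incompatible with Choice.

We prove that the axiom of choice in its ordinary form, \emph{every set of nonempty sets has a choice function}, is consistent with and independent of $\HST$. It can be added conservatively over $\ZFC$, together with the statement that every set is either well-orderable or equinumerous with the hyperintegers.

From a proper class of strongly compact cardinals we obtain models which also satisfy the Teichm\"uller--Tukey principle, Zorn's lemma and Henson's isomorphism property.
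\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Suppose that Replacement holds for external sets, and that Saturation holds for all well-orderable families of internal sets. Then an infinite internal set has neither a power set nor a well-ordering. This is the \emph{Hrb\'a\v cek paradox} \cite{H78,H79}. It has divided external set theories into those which keep Replacement, like $\HST$, and those which keep Power Set and Choice, like $\mathbf{NST}$; see \cite{survey,KR04}. Kanovei and Reeken \cite{KR96}, who developed constructibility and forcing in $\HST$, accordingly list Choice among the axioms which contradict that theory. They retain only Dependent Choice and Choice for well-orderable families.

Without Power Set, however, choice functions need not yield well-orderings (Zarach \cite{Za}). So the failure of well-ordering does not settle the status of the first of the following two statements.
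\begin{itemize}
\item[$\AC$:] Every set of nonempty sets has a choice function.
\item[$\TC$:] Every set is either well-orderable or equinumerous with $\sN$.
\end{itemize}
The second is a counterpart of Vop\v enka's axiom of two cardinalities \cite{Vo}. Both refer to all sets, external ones included. Our main result is that both can be added to $\HST$ at no cost.

\begin{theorem}\label{main}
$\AC$ is consistent with and independent of $\HST$, provided $\ZFC$ is consistent. Moreover, the theory $\mathbf T=\HST+\AC+\TC$ has the following properties.
\begin{enumerate}
\item[\rm(I)] Every countable model $\dS$ of $\ZFC$ is the class of standard sets of a model $\dH$ of $\mathbf T$.
\item[\rm(II)] $\mathbf T$ is conservative over $\ZFC$: it proves that an $\in$-sentence holds in the standard sets iff $\ZFC$ proves that sentence.
\item[\rm(III)] For each $\st$-$\in$-formula $\Phi$ there is an $\in$-formula $\Phi^*$ such that, for the models constructed in {\rm(I)} and all standard $\vec x$, $\dH\models\Phi(\vec x)$ iff $\dS\models\Phi^*(\vec x)$.
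\end{enumerate}
\end{theorem}

In $\mathbf T$ every equivalence relation has a transversal, and every set injects into $\sN$ and so can be linearly ordered. Any two sets are comparable in size: the infinite cardinalities are the alephs, followed by a single largest one.

Without Power Set the usual proofs of the maximal principles from $\AC$ are also unavailable. We obtain these principles from large cardinals, together with the isomorphism property of Henson \cite{He}, which was the subject of \cite{KR96}.
\begin{itemize}
\item[$\TT$:] If $\Gamma$ is a set of nonempty finite subsets of a set $X$, then there is a maximal subset of $X$ which includes no member of $\Gamma$.
\item[$\IP$:] Elementarily equivalent structures of a well-orderable language are isomorphic, provided their base sets and the interpretations of all symbols are internal.
\end{itemize}

\begin{theorem}\label{second}
If $\dS$ has a proper class of strongly compact cardinals, then the model $\dH$ in {\rm(I)} can be chosen to satisfy $\TT$ and $\IP$ as well.
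\end{theorem}

$\TT$ is the Teichm\"uller--Tukey principle. It directly gives maximal chains, hence Zorn's lemma for partially ordered sets. It also gives bases of vector spaces, maximal ideals, and ultrafilters in Boolean algebras.

The difficulty is to add transversals while keeping the universe homogeneous enough for Collection. The required transversals cannot be described by means of internal sets (Proposition~\ref{noAC}), so compactness does not apply to them. Furthermore each transversal creates new equivalence relations. The proof has four steps.

\emph{Step 1.} Iterated limit ultrapowers give a notion of \emph{free position} for two nonstandard universes over a third (Section~\ref{s:free}). A \emph{frame} is a class of universes with extra predicates in which any family of pairwise freely placed members has a common extension (Section~\ref{s:frames}).

\emph{Step 2.} We prove that if an invariant equivalence class is determined by each of two freely placed members of a frame, then it is determined by their common part. It follows that every frame can be expanded by a transversal to another frame (Section~\ref{s:trans}). This is the central step. It can be repeated because free position does not mention the extra predicates.

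\emph{Step 3.} A generic limit of all frames is an internal universe with a family of external subsets satisfying Separation, Collection and Choice (Section~\ref{s:gen}).

\emph{Step 4.} We assemble a model of $\mathbf T$ from these subsets (Section~\ref{s:assem}). Section~\ref{s:final} finishes the proofs.

Several ingredients have earlier sources. Limit ultrapowers are due to Keisler \cite{Ke}. Classes of invariant equivalence relations are the \emph{ultraimaginaries} of model theory. For first-order theories, the ultraimaginaries common to two sets were studied by Wagner \cite{Wa} and Hanson \cite{Ha}, by moving each set in turn over the other. Step~2 uses this idea in a setting without compactness. Adding choice functions freely is analogous to generic Skolemization \cite{Wi,KrR}. The forcing in Step~3 is a version of Robinson's infinite forcing \cite{Ro}, and Step~4 adapts the assembling construction of \cite{KR96,KR04}. The independence half of Theorem~\ref{main} is easy, and related results on the absence of definable transversals are known; see Prokhorova \cite{Pr}. We know of no earlier proof of the consistency half.

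\subsubsection*{Remark}

Choice is not available uniformly. In $\mathbf T$, for each cardinal $\kappa$ there is a function which picks an element of $\sN$ outside any given subset of size $\le\kappa$. No definable operation does this for all $\kappa$ at once, since it would inject the ordinals into $\sN$. Likewise, Zorn's lemma must be stated with bounds for \emph{all} chains. In the infinitely large hyperintegers with the reversed order, every well-ordered chain is bounded and no element is maximal.

\section{Choice in $\HST$}

\subsection{The axioms}

The language consists of $\in$ and the standardness predicate $\st$. Elements of standard sets are called \emph{internal}. The classes of standard and internal sets are $\dS$ and $\dI$, and $\sg X=X\cap\dS$. A set has \emph{standard size} if it is a functional image of $\sg A$ for a standard $A$. As in \cite{KR96}, the axioms of $\HST$ are:
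\begin{enumerate}
\item $\dS$ satisfies $\ZFC$, and $\dI$ is a transitive $\in$-elementary extension of $\dS$.
\item \emph{Standardization}: for every $X$ there is a standard $Y$ with $\sg X=\sg Y$.
\item Extensionality, Pair, Union, Infinity, and Separation, Collection and Replacement for all formulas.
\item \emph{Weak Regularity}: every nonempty $X$ has an element $x$ with $x\cap X\sq\dI$.
\item \emph{Saturation}: a standard size family of internal sets with the finite intersection property has a common element.
\item Choice for families of standard size, and Dependent Choice.
\end{enumerate}
We use three facts from \cite[Section 1]{KR96}. A set has standard size iff it is well-orderable. Every function from a set $\sg A$ into $\dI$ extends to an internal function. Finally, the natural numbers are exactly those of $\dS$, and the finite subsets of $\dS$ are exactly the sets finite in $\dS$; the proof of this last fact does not use axioms 5 and 6.

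An infinite internal set $X$ does not have standard size, as one sees by applying Saturation to the sets $X\setminus\{x\}$, $x\in X$. This is why the well-ordering principle fails.

\subsection{A model in which Choice fails}

By \cite[Section 2]{KR96}, every model of $\HST$ has an inner model $\dL[\dI]$ of $\HST$ with the same standard and internal sets, in which every subset of $\dI$ has the form
\[
\bigcup_{a\in\sg A}\ \bigcap_{b\in\sg B}\eta(a,b),
\]
with $A,B$ standard and $\eta$ an internal function.

\begin{proposition}\label{noAC}
$\AC$ fails in $\dL[\dI]$.
\end{proposition}
\begin{proof}
Call two internal functions $\sN\to\sN$ equivalent if they agree on $\dN$. Suppose that $T=\bigcup_{a\in\sg A}T_a$ is a transversal, where each $T_a$ is a standard size intersection of internal sets. For each $a$ there is a least $n_a\in\dN$ such that distinct members of $T_a$ differ below $n_a$. Otherwise Saturation would give two distinct equivalent members of $T_a$.

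Choose $z_n\in\sN$, $n\in\dN$, successively, so that $z_n\ne x(n)$ whenever $n_a=n$, $x\in T_a$, and $x(i)=z_i$ for all $i<n$. This is possible because each $a$ excludes at most one value. The sequence extends to an internal function, which is equivalent to a member $x$ of some $T_a$. But $x(n_a)\ne z_{n_a}$.
\end{proof}

\section{Universes and free squares}\label{s:free}

Sections \ref{s:free}--\ref{s:trans} take place in $\ZFC$. The letter $\xi$ denotes an infinite limit ordinal. The \emph{full structure} on a set carries all finitary relations and functions.

\subsection{Universes}

Let $D$ be an infinite set and ${}^*D$ an elementary extension of its full structure. They determine a \emph{universe} $F$, which assigns to each set $X$ the set $XF$ of terms $f(a)$, where $f:D\to X$ and $a\in{}^*D$. A relation $R$ holds of $f_1(a_1),\dots,f_n(a_n)$ iff
\[
\ang{a_1,\dots,a_n}\in{}^*\{\ang{d_1,\dots,d_n}:R(f_1(d_1),\dots,f_n(d_n))\},
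\]
and terms are identified according to this rule for equality. This is the limit ultrapower construction \cite{Ke}, \cite[Section 6.4]{CK}. Ordinary ultrapowers are a special case. We say that $D$ \emph{generates} $F$; then so does every larger set. If $X$ is a structure, the constant functions give a \emph{canonical} elementary embedding $X\to XF$.

The set $F_\xi=V_\xi F$ is the \emph{$\xi$-part} of $F$, and the \emph{elements} of $F$ are those of its parts. With the extended membership they form an elementary extension of $V$, by reflection. The canonical images of sets are the \emph{standard} elements. A universe is coded by a set, and we treat it as one. A \emph{$\xi$-structure} is an elementary extension $A$ of the full structure on $V_\xi$. It generates a universe whose $\xi$-part is $A$.

An \emph{embedding} $F\to G$ is a family of maps $XF\to XG$ which preserve all relations and commute with all functions. It is automatically elementary. If $D$ generates $F$, then embeddings $F\to G$ correspond exactly to elementary embeddings $DF\to DG$ of full structures. We write $F\sq G$ when an embedding has been specified, and all diagrams of specified embeddings are meant to commute. The trivial universe $1$, with $X1=X$, embeds uniquely in every universe. The union of a chain of universes is a universe. By passing to a large generating set, one can apply the compactness theorem to extend a universe.

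The \emph{product} $FG$ is defined by $X(FG)=(XF)G$. It is a universe, generated by $D_F\times D_G$. Indeed, a map $t\mapsto f_t(a_t)$ from $D_G$ to $XF$ factors through $(D_F\times D_G)F$, by means of the function $\ang{d,t}\mapsto f_t(d)$. The product is associative and has unit $1$. Embeddings of the factors induce an embedding of the products, and this respects composition. In particular, \emph{deleting factors from a product gives a subuniverse}. Also $F\bigcup_\alpha G_\alpha=\bigcup_\alpha FG_\alpha$ for chains. The same notation and facts apply when the first factor is a $\xi$-structure, and $(FG)_\xi=F_\xi G$.

We shall often use Frayne's theorem \cite[Section 4.3]{CK}: if $A\prec B$ are structures, then for some ultrapower $F$ the canonical embedding $A\to AF$ extends to an elementary embedding $B\to AF$. Applying this to a common generating set, we get the same for universes:
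\begin{equation}\label{frayne}
\text{if $A\sq B$, then $A\sq B\sq AF$ for some universe $F$.}
\end{equation}

\subsection{Free squares}

A \emph{square} $[C;A,B;N]$ is a commutative diagram $C\sq A\sq N$, $C\sq B\sq N$ of universes or of $\xi$-structures. Squares are multiplied corner by corner. Squares of the forms $[C;A,C;A]$ and $[C;C,B;B]$ are \emph{flat}. A square of $\xi$-structures is \emph{elementary} if
\[
(B,C)\prec(N,A)\qquad\text{or}\qquad(A,C)\prec(N,B),
\]
where $(B,C)$ is $B$ expanded by a predicate for $C$. Flat squares of $\xi$-structures are elementary.

\begin{definition}
A square of $\xi$-structures is \emph{free} if it is a product $Q_0Q_1\cdots Q_n$, where $Q_0$ is an elementary square of $\xi$-structures and $Q_1,\dots,Q_n$ are flat squares of universes.

Given $\xi$-structures $C\sq A,B\sq W$, we say that $A$ and $B$ are \emph{freely placed over $C$} in $W$ if $[C;A,B;N]$ is free for some $N\sq W$. Universes are freely placed \emph{at height $\xi$} if their $\xi$-parts are freely placed.
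\end{definition}

The basic example consists of two subproducts of a product, over the subproduct of their common factors. For instance, $CF$ and $CG$ are freely placed over $C$ in $CFG$. Free position persists when $W$ is enlarged and when the height is lowered.

\begin{lemma}\label{disj}
If $[C;A,B;N]$ is free then $A\cap B=C$.
\end{lemma}
\begin{proof}
This is clear for elementary squares. Suppose it holds for $[C;A,B;N]$, and multiply by a flat square, say $[F;G,F;G]$. The embedding $NF\to NG$ preserves the predicate for $A$, so $AG\cap NF=AF$. Hence $AG\cap BF=AF\cap BF=CF$.
\end{proof}

\section{Frames}\label{s:frames}

\subsection{Patchworks}

We consider classes $\K$ given by a \emph{height} $\xi$, a set of unary predicate \emph{symbols}, and a sentence of $L_{\infty\infty}$ in the language of $\xi$-structures expanded by these symbols. A \emph{$\K$-model} is a universe $M$, together with interpretations of the symbols as subsets of $M_\xi$, such that the expanded $\xi$-part satisfies the sentence. Since $V_\xi$ is closed under pairing, the symbols can also represent relations, functions and constants. For $\K$-models, $M\le N$ means that $M\sq N$ and $s^M=s^N\cap M_\xi$ for each symbol $s$. Chains are always well-ordered.

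Suppose that $\K'$ has at least the height and the symbols of $\K$, and that the reduct $M\res\K$ of each $\K'$-model $M$ is a $\K$-model. A \emph{$\K'$-patchwork over} a $\K$-model $W$ is a nonempty set $\cP$ of $\K'$-models such that:
\begin{itemize}
\item $A\res\K\le W$ for all $A\in\cP$;
\item any $A,B\in\cP$ are freely placed in $W$, at the height of $\K'$, over some $\K'$-model $C\le A,B$.
\end{itemize}
A single model is a patchwork, and so is a chain, since flat squares are free.

\begin{definition}\label{frame}
We write $\K\sqs\K'$ if, in this situation,
\begin{enumerate}
\item[(a)] for all sufficiently large regular $\theta$, the union of a chain of $\K'$-models of length $\theta$ is a $\K'$-model;
\item[(b)] for every $\K$-model $W$ and every $\K'$-patchwork $\cP$ over $W$, there is a $\K'$-model $W'$ such that $W\le W'\res\K$ and $A\le W'$ for all $A\in\cP$.
\end{enumerate}
Let $\K_\emptyset$ be the class of all universes, with height $\omega$ and no symbols. We call $\K$ a \emph{frame} if $\K_\emptyset\sqs\K$.
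\end{definition}

We refer to (b) as \emph{gluing}. The relation $\sqs$ is transitive, and it is expressed by a formula of set theory. A frame remains a frame, with the same models, when its height is raised. In a frame every chain has an upper bound, and a universe which includes a model $M$ is included in a model $N\ge M$.

\subsection{Padding and amalgamation}

Let $\K$ be a frame.

\begin{lemma}[Padding]\label{pad}
If $W$ is a $\K$-model and $X\sq W$ is a universe, then there is a $\K$-model $W^+\ge W$ whose universe has the form $XH$, with $X$ canonically embedded.
\end{lemma}
\begin{proof}
We build chains of universes $H_\alpha$ and of models $W_\alpha$ with
\[
XH_\alpha\sq W_\alpha\sq XH_{\alpha+1},
\]
starting from $H_0=1$ and $W_0=W$. By \eqref{frayne} we may take $H_{\alpha+1}=H_\alpha F$ for a suitable $F$. At limits put $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$. For $\alpha>0$, obtain $W_\alpha$ by gluing the earlier $W_\beta$ over $XH_\alpha$. For a large regular $\theta$, the union $\bigcup_{\alpha<\theta}W_\alpha$ is a model with universe $XH_\theta$.
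\end{proof}

\begin{corollary}[Amalgamation]\label{ap}
Any $\K$-models $A,B\ge C$ have a common extension over $C$.
\end{corollary}
\begin{proof}
By padding we may assume that $A=CF$. Then $A$ and $B$ are freely placed over $C$ in $BF$, and we glue them.
\end{proof}

Since chains have bounds, any set of extensions of $C$ can be amalgamated as well.

\subsection{Simultaneous expansions}

\begin{lemma}\label{prod}
Let $\K$ be a frame and $W$ a $\K$-model. For each $j$ in a set $J$, let $\K\sqs\K_j$ and let $\cP_j$ be a $\K_j$-patchwork over $W$. Then some $\K$-model $W'\ge W$ has, for every $j$, an expansion to a $\K_j$-model which extends all members of $\cP_j$.
\end{lemma}
\begin{proof}
Assume $J\ne\emptyset$. Take a large regular $\theta$, and a sequence $\ang{j(\alpha):\alpha<\theta}$ in which every $j$ occurs cofinally often. We choose $\K_{j(\alpha)}$-models $W_\alpha$ whose $\K$-reducts form a chain above $W$. At step $\alpha$, take a $\K$-model extending $W$ and all earlier reducts. If $j=j(\alpha)$ occurs for the first time, glue $\cP_j$ over this model. Otherwise glue over it the chain of all $W_\beta$ with $\beta<\alpha$ and $j(\beta)=j$. The union of the reducts is the required $W'$, by (a) for each $\K_j$.
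\end{proof}

\begin{corollary}\label{join}
Let $\K$ be a frame and $\K\sqs\K_1,\K_2$, where $\K_1$ and $\K_2$ share only the symbols of $\K$. Then their conjunction $\K_{12}$ satisfies $\K_1,\K_2\sqs\K_{12}$.
\end{corollary}
\begin{proof}
Clause (a) is clear. Given a $\K_{12}$-patchwork $\cP$ over a $\K_1$-model $W$, apply Lemma~\ref{prod} to $W\res\K$, with $\cP_1=\{W\}$ and $\cP_2=\{A\res\K_2:A\in\cP\}$. The other case is symmetric.
\end{proof}

\subsection{Invariant relations}

Let $\K$ be a frame of height $\xi$. Fix an infinite $\mu$, at least the size of its language, such that its sentence belongs to $L_{\mu^+\mu^+}$. Call a model \emph{small} if it is generated by its $\xi$-part and this part has size $\le2^\mu$. Up to isomorphism, the small models form a set. By the L\"owenheim--Skolem theorem for $L_{\mu^+\mu^+}$, each element of the $\xi$-part of a model lies in a small submodel.

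An \emph{invariant relation} is a definable assignment $M\mapsto R^M\sq(M_\xi)^n$ which is preserved and reflected by all embeddings of $\K$-models. It is given by a formula of $L_{\infty\infty}$, because $\vec x\in R^M$ iff $\vec x\in R^B$ for some small $B\le M$. So invariant relations may be used to define further classes.

\begin{lemma}\label{defn}
Let $U$ and $R_i$, $i\in J$, be invariant relations. Let $\K'$ consist of the $\K$-models expanded by a constant $c\in U$ and by predicates $r_i=\{x:R_i(c,x)\}$. Then $\K\sqs\K'$.
\end{lemma}
\begin{proof}
Any two members of a patchwork over $W$ have a common submodel, so they all have the same $c$. Expand $W$ itself using this $c$. Clause (a) is clear.
\end{proof}

\section{Adding a transversal}\label{s:trans}

Fix a frame $\K$ of height $\xi$, and an invariant relation $E$ which is an equivalence relation on the $\xi$-part of every $\K$-model.

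Until Subsection~\ref{ss:tframe}, a \emph{model} means the expanded $\xi$-part of a $\K$-model. Gluing, padding and amalgamation remain valid for such models: pass to the universes they generate, and then take $\xi$-parts again.

\subsection{The intersection theorem}

Let $C\le W$ and $a\in W$. We say that $a$ is \emph{fixed over $C$} if $f(a)\mathrel Eg(a)$ whenever $f,g:W\to W'$ are embeddings of models which agree on $C$. This depends only on the $E$-class of $a$, and holds if that class meets $C$. It is unchanged when $W$ is replaced by a larger model, since by amalgamation $f$ and $g$ extend to that model if $W'$ is enlarged.

\begin{theorem}\label{inter}
Let $C\le A,B\le W$ be models, with $A$ and $B$ freely placed over $C$. If $b\in W$ is fixed over $A$ and over $B$, then it is fixed over $C$.
\end{theorem}

We first treat two copies of $CF$ in $CFF$. Then we reduce the general case to this one by repeatedly doubling and enlarging one side of the square.

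\subsection{The triangle}

\begin{lemma}\label{triangle}
Let $C\le A$ be models with $A=CF$, and let $a\in A$. Call a model $W\supseteq CFF$ a \emph{double} of $A$ if both copies of $CF$ in $CFF$ are embeddings of the model $A$ into $W$. If the two copies of $a$ are equivalent in some double $W$, then $a$ is fixed over $C$.
\end{lemma}
\begin{proof}
We first show that the two copies are equivalent in every double $W'$. By padding, assume that $W=CFFH$ and $W'=CFFH'$. Form the product
\[
C\,F_1F_2F_3\,H'H_1H_2,
\]
where each $F_i$ is $F$ and each $H_i$ is $H$. Put a copy of $W'$ on $CF_1F_2H'$, and copies of $W$ on $CF_1F_3H_1$ and on $CF_2F_3H_2$. Any two of these three models are freely placed over some $CF_i$, and in both of them $CF_i$ is a copy of the model $A$. Glue them. In the result the three copies of $a$ satisfy $a_1\mathrel Ea_3$ and $a_2\mathrel Ea_3$. Thus $a_1\mathrel Ea_2$, and by invariance this holds in $W'$.

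Now let $f,g:A\to D$ be embeddings which agree on $C$, so that we may regard $C$ as a submodel of $D$. In $DF$, glue $D$ and the copy $h:A\to CF\sq DF$ of $A$. The map $f$ induces an embedding $CFF=AF\to DF$, whose restrictions to the two copies of $CF$ are $f$ and $h$. So the glued model is a double, and $f(a)\mathrel Eh(a)$. In the same way $g(a)\mathrel Eh(a)$.
\end{proof}

\subsection{Enlarging one side}

\begin{lemma}\label{enl}
Let $A\le W$ be models, $R=[A;A',N;N']$ a free square, and $G$ a universe such that $A\sq N\sq NG\sq W$. Then there are a universe $H$, a model $A^+\ge A$ on $A'H$, and a model $W'\ge W$ with $N'HG\sq W'$, such that:
\begin{itemize}
\item $A^+\le W'$, by way of $A'H\sq N'HG$;
\item $W$ has an embedding into $A^+$ which is the identity on $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $A$ to a model which includes $A'$. Amalgamate this model with a copy of $W$ over $A$, and pad the result to a model $A^+$ on $A'H$. Also pad $W$ to a model on $NGH'$. In $N'HGH'$ these two models form, over $A$, the free square
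\[
R\cdot[1;H,1;H]\cdot[1;1,GH';GH'].
\]
Glue them.
\end{proof}

\subsection{Reduction to the triangle}

A \emph{$k$-configuration} consists of models $C\le A,B\le W$, an element $a\in A$ which is fixed over $B$, and presentations
\begin{align*}
C&=C_0C_1\cdots C_k, & A&=C_0F_0\,C_1F_1\cdots C_kF_k,\\
B&=B_0B_1\cdots B_k\,G, & N&=B_0F_0\,B_1F_1\cdots B_kF_k\,G\sq W.
\end{align*}
Here $C_0\sq B_0$ are $\xi$-structures, the other factors are universes, $C_i\sq B_i$ for all $i$, and the square $[C;A,B;N]$ has the induced embeddings.

\begin{lemma}\label{conf}
In every $k$-configuration, $a$ is fixed over $C$.
\end{lemma}
\begin{proof}
We use induction on $k$. By padding, assume that $W=NH$. Consider
\[
N^*=B_0F_0F_0\,B_1F_1F_1\cdots B_kF_kF_k\,G\,HH.
\]
Let $e_1:NH\to N^*$ use the left copy of $F_i$ for $i<k$, the \emph{right} copy of $F_k$, and the left copy of $H$. Let $e_2$ use the other copies. These embeddings agree on $B$, and their ranges are freely placed over $B$. Glue the two copies of $W$ to obtain a model $W^*\supseteq N^*$.

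Put $A^i=e_i(A)$ and $a^i=e_i(a)$. Then $a^1\mathrel Ea^2$, because $a$ is fixed over $B$. Both $A^1$ and $A^2$ lie in
\[
P=C_0F_0F_0\,C_1F_1F_1\cdots C_kF_kF_k\sq N^*.
\]
If $k=0$, Lemma~\ref{triangle} finishes the proof.

Suppose that $k\ge1$. Put $B'_i=C_iF_i$ for $i<k$, and $U=F_{k-1}C_kF_k$. By our choice of copies, regrouping the factors gives $P=N_1F_k$, where
\begin{align*}
N_1&=B'_0F_0\cdots B'_{k-2}F_{k-2}\;B'_{k-1}\,U,\\
A^2&=C_0F_0\cdots C_{k-2}F_{k-2}\;C_{k-1}\,U,\\
A^1&=B'_0\cdots B'_{k-1}\,C_k\,F_k.
\end{align*}
By \eqref{frayne}, $C_k\sq U\sq C_kF'$ for some $F'$. Let $A'$ and $N'$ result from $A^2$ and $N_1$ by replacing $U$ with $C_kF'$. The square $[A^2;A',N_1;N']$ is a product of flat squares. Apply Lemma~\ref{enl} to it and to $W^*$, with $F_k$ in the role of $G$. We obtain a universe $H'$ and a model $A^+\ge A^2$, inside an extension of $W^*$, with
\begin{align*}
C&=C_0\cdots C_{k-2}\;(C_{k-1}C_k),\\
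A^+&=C_0F_0\cdots C_{k-2}F_{k-2}\;(C_{k-1}C_k)(F'H'),\\
A^1&=B'_0\cdots B'_{k-2}\;(B'_{k-1}C_k)\;F_k,\\
N'H'F_k&=B'_0F_0\cdots B'_{k-2}F_{k-2}\;(B'_{k-1}C_k)(F'H')\;F_k.
\end{align*}
The element $a^2\in A^+$ is fixed over $A^1$, since it is equivalent to $a^1\in A^1$. So this is a $(k-1)$-configuration. By the induction hypothesis $a^2$ is fixed over $C$. Hence so is $a$, as $e_2$ is the identity on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inter}]
Let $[C;A,B;N]=Q_0\cdots Q_n$ with $N\sq W$, and write $Q_i=[C_i;A_i,B_i;N_i]$. By symmetry we may assume that $(B_0,C_0)\prec(N_0,A_0)$. Frayne's theorem, applied to these pairs, gives $F_0$ with
\[
(B_0,C_0)\prec(N_0,A_0)\prec(B_0F_0,C_0F_0).
\]
For $i\ge1$, if $Q_i=[C_i;A_i,C_i;A_i]$, choose $F_i$ with $C_i\sq A_i\sq C_iF_i$. Otherwise put $F_i=1$. In all cases let
\[
R_i=[A_i;\,C_iF_i,\,N_i;\,B_iF_i].
\]
Then $R_0$ is elementary and the other $R_i$ are flat.

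Apply Lemma~\ref{enl} to $R_0\cdots R_n$, with $G=1$. Let $a\in A^+$ be the image of $b$ under the embedding $W\to A^+$. Since $b$ is fixed over $A$, we have $a\mathrel Eb$ in $W'$. Hence $a$ is fixed over $B$. With $F_nH$ in place of $F_n$, the models $C\le A^+,B\le W'$ and the element $a$ form an $n$-configuration. By Lemma~\ref{conf}, $a$ is fixed over $C$, and so is $b$.
\end{proof}

\subsection{Rich models}

A model $M$ is \emph{rich} if, whenever $C\le M$ and $C\le B$ with $C,B$ small, $B$ embeds into $M$ over $C$. Richness is expressed by a sentence of $L_{\infty\infty}$. It is preserved by unions of chains of large regular length. Every $\K$-model extends to one with a rich $\xi$-part: amalgamate with all small extensions of its small submodels, and repeat this along a chain of large regular length.

\begin{lemma}\label{rich}
If $M\le W$, $M$ is rich, and $b\in W$ is fixed over $M$, then $b$ is equivalent to an element of $M$.
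\end{lemma}
\begin{proof}
Take an $L_{\mu^+\mu^+}$-elementary substructure $(B,C)$ of $(W,M)$, of size $\le2^\mu$, with $b\in B$. Then $B$ and $C$ are small models, and the square $[C;M,B;W]$ is elementary. By Theorem~\ref{inter}, $b$ is fixed over $C$. By richness there is an embedding $f:B\to M$ over $C$, and $f(b)\mathrel Eb$.
\end{proof}

\subsection{The frame with a transversal}\label{ss:tframe}

\begin{theorem}\label{trans}
Let $\K_E$ consist of the $\K$-models with a rich $\xi$-part, expanded by a predicate $t$ which meets each $E$-class of that part exactly once. Then $\K\sqs\K_E$, and every $\K$-model has an extension which expands to a $\K_E$-model.
\end{theorem}
\begin{proof}
Only gluing needs proof. Let $\cP$ be a $\K_E$-patchwork over $W$. We claim that $\bigcup_{A\in\cP}t^A$ meets each $E$-class at most once.

Suppose that $x\in t^A$, $y\in t^B$ and $x\mathrel Ey$. Let $A$ and $B$ be freely placed over the $\K_E$-model $C$. The element $x$ is fixed over $A_\xi$ and over $B_\xi$, so it is fixed over $C_\xi$ by Theorem~\ref{inter}. By Lemma~\ref{rich}, its class meets $C_\xi$, and therefore contains some $c\in t^C$. Since $t^C\sq t^A\cap t^B$, we get $x=c=y$.

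Now extend $W$ to a model $W'$ with a rich $\xi$-part, and extend $\bigcup_{A\in\cP}t^A$ to a transversal $t$ there. For each $A\in\cP$ we have $t\cap A_\xi=t^A$, because $t^A$ already meets every class which meets $A_\xi$.
\end{proof}

\section{The generic limit}\label{s:gen}

\subsection{The forcing relation}

A \emph{condition} is a pair $p=\ang{\K,M}$, where $\K$ is a frame and $M$ is a $\K$-model. An \emph{extension} of $p$ is a condition $\ang{\K',M'}$, together with an injective renaming of symbols and an embedding under which $\K\sqs\K'$ and $M\le M'\res\K$. We suppress the renaming and the embedding.

\begin{lemma}\label{condap}
Any two extensions of $p$ have a common extension over $p$.
\end{lemma}
\begin{proof}
Let them be $\ang{\K_i,M_i}$, $i=1,2$, with the new symbols renamed apart. Amalgamate their $\K$-reducts over $M$. Then apply Lemma~\ref{prod} with $\cP_i=\{M_i\}$, and Corollary~\ref{join}.
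\end{proof}

We use a language with variables $x,y,\dots$ for \emph{elements} and $X,Y,\dots$ for \emph{classes}. Its atomic formulas are $x=y$, $x\in y$, $\st x$ and $x\in X$. Over $p=\ang{\K,M}$, element parameters are elements of $M$, and class parameters are symbols of $\K$. Define:
\begin{itemize}
\item $p\Vdash\Phi$ for atomic $\Phi$ iff $\Phi$ is true in $M$;
\item $p\Vdash\neg\Phi$ iff not $p\Vdash\Phi$, and $p\Vdash\Phi\wedge\Psi$ iff $p$ forces both;
\item $p\Vdash\exists u\,\Phi(u)$, for a variable $u$ of either sort, iff $q\Vdash\Phi(v)$ for some extension $q$ of $p$ and some parameter $v$ over $q$.
\end{itemize}
For each formula this is a definition in $\ZFC$.

\begin{lemma}\label{abs}
If $q$ extends $p$ and $\Phi$ has parameters over $p$, then $p\Vdash\Phi$ iff $q\Vdash\Phi$.
\end{lemma}
\begin{proof}
Use induction on $\Phi$. The only step needing an argument is that in which an extension $r$ of $p$ supplies a witness for an existential formula. By the induction hypothesis, a common extension of $q$ and $r$ supplies one for $q$.
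\end{proof}

\subsection{The limit structure}

Fix a countable model $\dS$ of $\ZFC$, not necessarily well-founded. From now on universes, frames, conditions and forcing are understood in $\dS$.

By countability and Lemma~\ref{condap}, there is a sequence of successive extensions $p_n=\ang{\K^n,M^n}$, $n<\omega$, with $p_0=\ang{\K_\emptyset,1}$ and the following property: \emph{every extension $q$ of any $p_n$ is extended, over $p_n$, by some $p_m$.} We say that $q$ is \emph{absorbed}. The sequence itself is built outside $\dS$.

Let $\dI$ be the direct limit of the elements of the $M^n$. We identify its standard elements with $\dS$, but write ${}^*V_\xi$ for the set of $\dI$-elements of $V_\xi$. Each symbol $s$ of some $\K^n$ \emph{names} the subset $\bigcup_{m\ge n}s^{M^m}$ of $\dI$. These subsets are the \emph{classes}, and $\cC$ is the collection of all of them. Induction on formulas, using Lemma~\ref{abs} and absorption, gives
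\begin{equation}\label{truth}
\ang{\dI,\cC}\models\Phi\quad\text{iff}\quad p_n\Vdash\Phi,
\end{equation}
whenever $\Phi$ has parameters over $p_n$. For a class $Z$, put $Z_w=\{y:\ang{w,y}\in Z\}$.

\begin{theorem}\label{limit}
The structure $\ang{\dI,\cC}$ has the following properties, where $\Phi$ is any formula with parameters.
\begin{enumerate}
\item[\rm C1.] $\dS\prec\dI$ in the $\in$-language. Every element belongs to, and every class is included in, some ${}^*V_\xi$.
\item[\rm C2.] Every class has the same standard elements as some standard set.
\item[\rm C3.] $\{x\in{}^*V_\xi:\Phi(x)\}$ is a class.
\item[\rm C4.] Let $A$ be standard and let the class $f$ be a function on $\sg A$. If $\bigcap_{a\in A'}f(a)\ne\emptyset$ for each standard finite $A'\sq A$, then the sets $f(a)$, $a\in\sg A$, have a common element.
\item[\rm C5.] Every class which is an equivalence relation has a transversal in $\cC$.
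\item[\rm C6.] For each class $X$, either $X$ is the image of some $\sg A$ under an internal function, or for every $\xi$ some class function maps $X$ onto ${}^*V_\xi$.
\item[\rm C7.] If $\forall x\in X\,\exists Y\,\Phi(x,Y)$, then $\exists Z\,\forall x\in X\,\exists w\,\Phi(x,Z_w)$.
\end{enumerate}
\end{theorem}

C1 is immediate, since embeddings of universes are elementary. In each of the remaining proofs, $p=\ang{\K,M}$ is a $p_n$ over which all the given parameters are available. Its height $\xi$ can be taken as large as we wish.

\subsection{Verification of C2--C6}

\emph{C2.} If $s$ names the class, take $\{a\in V_\xi:a\in s^M\}$, formed in $\dS$.

\emph{C3.} Combine the element parameters into one, $c\in M_\xi$. We may assume that $\Phi$ includes the given bound on $x$. The relation
\[
R^N=\{\ang{y,x}\in(N_\xi)^2:\ang{\K,N}\Vdash\Phi(x,y)\}
\]
is invariant by Lemma~\ref{abs}. Lemma~\ref{defn} gives an extension of $p$ with a symbol for $\{x:R(c,x)\}$. Absorb it. By Lemma~\ref{abs} and \eqref{truth}, this symbol names the required class.

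\emph{C4.} Let $s$ name $f$. By \eqref{truth}, it is true in $\dS$ that for each $a\in A$ some $\K$-model extending $M$ has an element $y_a$ with $\ang{a,y_a}\in s$. Choose such models in $\dS$, amalgamate them over $M$, and absorb the result. Now the values $y_a=f(a)$ form a family which belongs to $\dS$ and lies in one $M^m$. By elementarity this family has the finite intersection property in $M^m$. By compactness it has a common element in a larger universe, and hence in a larger $\K^m$-model. Absorb that model.

\emph{C5.} Let $e$ name an equivalence relation on a class $X$. For a $\K$-model $N$, let $E^N$ be the union of $e^N$ and equality if $\ang{\K,N}$ forces that $e$ is a symmetric and transitive relation. Otherwise let $E^N$ be equality. By Lemma~\ref{abs}, $E$ is an invariant equivalence relation. By Theorem~\ref{trans}, $p$ has an extension with frame $\K_E$. Absorb it. Then $t$ is a transversal for $E$ in all later $M^m$, and hence in the limit. Intersect it with $X$.

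\emph{C6.} Let $s$ name $X$. Suppose first that some $\K$-model $N\ge M$ satisfies $s^{N'}=s^N$ for all $N'\ge N$. Enumerate $s^N$ in $\dS$ as $\{y_a:a\in A\}$. By compactness, some extension of $N$ has an element $f$ which is a function with $f(a)=y_a$ for all standard $a\in A$. Absorbing this extension gives the first alternative.

Otherwise every $\K$-model $N\ge M$ has an extension which adds an element to $s$. This remains true when the height $\xi$ is raised. Let $\K'$ consist of the $\K$-models $N$ expanded by an arbitrary function $g:N_\xi\to N_\xi$. In a patchwork these functions agree on overlaps, by Lemma~\ref{disj}, so $\K\sqs\K'$. Absorb an extension of $p$ with frame $\K'$. Given $y\in{}^*V_\xi$, let $N=M^m\res\K'$ contain $y$. Extend $N\res\K$ so as to add an element $x$ to $s$, and extend $g$ so that $g(x)=y$. This shows that $\ang{\K',N}\Vdash\exists x\in s\,(g(x)=y)$. By Lemma~\ref{abs} and \eqref{truth}, $g$ maps $X$ onto ${}^*V_\xi$.

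\subsection{Verification of Collection}

Different elements $x$ may have witnesses $Y$ in different copies of the same frame. To collect these witnesses, we index the copies by internal elements.

Assume that $\forall x\in X\,\exists Y\,\Phi(x,Y)$. By C3 we may replace the element parameters of $\Phi$ by singleton classes, so that all its parameters are symbols of $\K$. In $\dS$, let $\ang{M_j,x_j}$, $j\in J$, list up to isomorphism all pairs such that $M_j$ is a small $\K$-model, $x_j\in(M_j)_\xi$, and
\[
\ang{\K,M_j}\Vdash\exists Y\,\Phi(x_j,Y).
\]
For each $j$, choose an extension $\ang{\K_j,N_j}$ of $\ang{\K,M_j}$ and a symbol $s_j$ of $\K_j$ such that $\ang{\K_j,N_j}\Vdash\Phi(x_j,s_j)$.

Define a class $\hK$, whose height is at least that of $\K$ and of every $\K_j$. A $\hK$-model is a $\K$-model $N$ together with:
\begin{itemize}
\item pairwise disjoint sets $U_j\sq N_\xi$, $j\in J$, whose elements are called \emph{active};
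\item for each $w\in U_j$, an expansion $N^w$ of $N$ to a $\K_j$-model;
\item the set $z=\{\ang{w,y}:\text{for some $j$, $w\in U_j$ and $y\in s_j^{N^w}$}\}$.
\end{itemize}
Formally, each new symbol $r$ of $\K_j$ is represented by a symbol for the set $\{\ang{w,y}:w\in U_j,\ y\in r^{N^w}\}$. Let $\hK_j$ be the expansion of $\hK$ by a constant $c\in U_j$ and by the new symbols of $\K_j$, interpreted as in $N^c$.

\begin{lemma}\label{family}
$\K\sqs\hK\sqs\hK_j$ and $\K_j\sqs\hK_j$.
\end{lemma}
\begin{proof}
Clause (a) is clear. Let $\cP$ be a $\hK$-patchwork over a $\K$-model $W$, and put $U_j=\bigcup_{A\in\cP}U_j^A$. If $w\in W_\xi$ belongs to two members of $\cP$, then by Lemma~\ref{disj} it belongs to the submodel over which they are freely placed. So the sets $U_j$ are disjoint and restrict correctly to each member of $\cP$. For the same reason, if $w\in U_j$ then
\[
\cP_w=\{A^w:A\in\cP,\ w\in A_\xi\}
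\]
is a $\K_j$-patchwork over $W$. Apply Lemma~\ref{prod} to all the $\cP_w$, and make no further element active. This proves $\K\sqs\hK$. Now $\hK\sqs\hK_j$ by Lemma~\ref{defn}.

Finally, let $\cP$ be a $\hK_j$-patchwork over a $\K_j$-model $W$. All its members have the same $c$. Repeat the argument over $W\res\K$, with $\{W\}$ in place of $\cP_c$.
\end{proof}

With no active elements, $M$ is a $\hK$-model. Absorb this extension of $p$, and let $Z$ be the class named by $z$. We show that $Z$ is as required in C7.

Let $x\in X$, and let $N=M^m\res\hK$ contain $x$. Some small submodel of $N\res\K$ contains $x$. By Lemma~\ref{abs} and \eqref{truth}, we may identify it with some $M_j$, so that $x=x_j$. Amalgamate $N\res\K$ and $N_j\res\K$ over $M_j$ in a $\K$-model $W$. Enlarging $W$ if necessary, pick $w\in W_\xi\setminus N_\xi$.

Apply Lemma~\ref{prod} to the patchwork $\{N_j\}$ and the patchworks $\{N^v\}$, for $v$ active in $N$. We obtain a $\hK$-model $N'\ge N$ with exactly one new active element $w\in U_j$, and with $N_j\le(N')^w$. Put $c=w$. By Lemma~\ref{family}, the condition $\ang{\hK_j,N'}$ extends both $\ang{\K_j,N_j}$ and $\ang{\hK,N}$. It forces $\Phi(x,s_j)$, by Lemma~\ref{abs}. It also forces that $s_j$ and $z_w$ have the same elements, since this is true in all its extensions. Therefore
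\[
\ang{\hK,N}\Vdash\exists w\,\exists Y\,(Y=z_w\wedge\Phi(x,Y)).
\]
By Lemma~\ref{abs} and \eqref{truth}, this holds in the limit. Theorem~\ref{limit} is proved. \qed

\section{Assembling the external sets}\label{s:assem}

We now interpret $\mathbf T$ in $\ang{\dI,\cC}$, using only C1--C7.

\subsection{Codes}

Call $\check y=\ang{0,y}$ a \emph{leaf}. A \emph{graph} is a class $R$ of pairs such that leaves have no $R$-predecessors and every nonempty class has an $R$-minimal element. The \emph{$R$-members} of a leaf $\check y$ are the leaves $\check z$ with $z\in y$. The $R$-members of any other element are its $R$-predecessors. A \emph{code} is a pair $(R,u)$, where $R$ is a graph and $u\in\dI$. We regard it as a single nonempty class.

A \emph{bisimulation} between graphs $R$ and $R'$ is a class $B$ of pairs such that, whenever $u\mathrel Bv$:
\begin{itemize}
\item each $R$-member of $u$ is $B$-related to an $R'$-member of $v$, and conversely;
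\item if $u$ and $v$ are both leaves, then $u=v$.
\end{itemize}
Write $(R,u)\simeq(R',v)$ if some bisimulation relates $u$ to $v$. Let $(R,u)$ \emph{belong to} $(R',v)$ if $(R,u)\simeq(R',v')$ for some $R'$-member $v'$ of $v$.

\begin{lemma}
The relation $\simeq$ is an equivalence which respects membership, and the quotient $\dH$ satisfies Extensionality.
\end{lemma}
\begin{proof}
The identity on a large ${}^*V_\xi$ is a bisimulation, and symmetry is clear. The composition of bisimulations $B$ and $B'$ satisfies the first clause. If it violates the second, take $v$ minimal in the middle graph such that $\check y\mathrel Bv\mathrel{B'}\check z$ for some $y\ne z$. Then $v$ is not a leaf. Each element of $y$ is matched, through a predecessor of $v$, with an element of $z$, and equals that element by minimality. The converse holds too, so $y=z$, a contradiction. Thus $\simeq$ is an equivalence. It respects membership by the first clause.

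Suppose that $(R,u)$ and $(R',v)$ have the same members. For a large $\xi$, take the class of all $\ang{u',v'}\in{}^*V_\xi$ with $(R,u')\simeq(R',v')$, and add the pair $\ang{u,v}$. The result is a bisimulation.
\end{proof}

Write $[Y]$ for the element of $\dH$ with code $Y$. Identify $y\in\dI$ with $[(\emptyset,\check y)]$, and let the standard sets of $\dH$ be those of $\dI$. Then $\dI$ is transitive in $\dH$, and by C1 it is the class of internal sets.

\begin{lemma}\label{sum}
If $X,Z$ are classes and $Z_x$ is a code for each $x\in X$, then $\{[Z_x]:x\in X\}$ is a set of $\dH$. Every set of $\dH$ has this form.
\end{lemma}
\begin{proof}
Rename each non-leaf $u$ of the code $Z_x$ to $\ang{1,\ang{x,u}}$. Take the union of the resulting graphs, and add a new element whose predecessors are their distinguished elements. This is a code by C3, and it has the required members. Conversely, $[(R,u)]$ consists of the sets $[(R,x)]$, where $x$ ranges over the class of $R$-members of $u$.
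\end{proof}

\subsection{Verification of the axioms}

\begin{theorem}\label{assem}
$\dH$ is a model of $\HST+\AC+\TC$.
\end{theorem}
\begin{proof}
Each statement about $\dH$ translates into a statement about $\ang{\dI,\cC}$. Axiom 1 follows from C1. Pair and Union follow from Lemma~\ref{sum}, and $\sN$ witnesses Infinity.

\emph{Separation and Collection.} Present a set as $\{[Z_x]:x\in X\}$. For Separation, shrink $X$ by C3. For Collection, apply C7 to get a class $Z'$ whose sections include a code of a witness for each $x\in X$. The elements $w$ for which $Z'_w$ is a code form a class, and Lemma~\ref{sum} gives a collecting set. Replacement follows.

By Lemma~\ref{sum}, every class is a set of $\dH$. Conversely, a set of $\dH$ which is included in $\dI$ is a class: it is bounded, by C7 applied to the singletons of its elements, and C3 applies. By Replacement, the map $x\mapsto[Z_x]$ is a set. Thus \emph{every set of $\dH$ is the image of a class under a function in $\dH$.}

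\emph{Standardization and Saturation.} Apply C2 to $X\cap\dI$. For Saturation, apply C4 to a function on $\sg A$ which enumerates the given family.

\emph{Weak Regularity.} Let $X=[(R,u)]$ be nonempty. An internal member of $X$, if there is one, is as required. Otherwise take an $R$-minimal $v$ in the field of $R$ such that $[(R,v)]\in X$. Then $v$ is not a leaf, so $[(R,v)]\cap X=\emptyset$.

\emph{Choice.} Let $\mathcal X$ be a set of nonempty sets. Take a function $\pi$ from a class $D$ onto the set $\{\ang{X,y}:y\in X\in\mathcal X\}$. Call $d,d'\in D$ equivalent if $\pi(d)$ and $\pi(d')$ have the same first coordinate. By C5 there is a transversal, and its image under $\pi$ is a choice function for $\mathcal X$. This proves $\AC$. Axiom 6 follows, using recursion on $\dN$ for Dependent Choice.

\emph{Two cardinalities.} By $\AC$, every set is equinumerous with a class, and so injects into some ${}^*V_\xi$. Suppose that $X$ is not well-orderable, so that it does not have standard size. By C6, $X$ maps onto every ${}^*V_\xi$. By $\AC$, every set therefore injects into $X$. The same applies to $\sN$ in place of $X$. The Cantor--Bernstein theorem, which does not need Power Set, gives a bijection between $X$ and $\sN$.
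\end{proof}

\section{Proof of the main theorems}\label{s:final}

\subsection{Proof of Theorem~\ref{main}}

Theorems \ref{limit} and \ref{assem} prove (I). Statement (II) follows from (I) by the completeness theorem. For (III), translate $\Phi$ into a formula $\Phi'$ about $\ang{\dI,\cC}$. Standard parameters are available over $p_0$, so by \eqref{truth} we may take $\Phi^*(\vec x)$ to be $\ang{\K_\emptyset,1}\Vdash\Phi'(\vec x)$. Finally, by Proposition~\ref{noAC} the inner model $\dL[\dI]$ of $\dH$ satisfies $\HST+\neg\AC$. \qed

\subsection{Amalgamation from strongly compact cardinals}

For Theorem~\ref{second} we need more frames. From now on, \emph{admit only chains as patchworks}, and understand $\sqs$ and ``frame'' accordingly. Lemmas \ref{prod}, \ref{defn} and \ref{family} and Corollary~\ref{join} keep their proofs. Amalgamation is no longer automatic, but large cardinals restore it.

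\begin{lemma}\label{sc}
Assume a proper class of strongly compact cardinals. Every frame $\K$ has a subclass $\K^\circ$ with amalgamation, such that $\K\sqs\K^\circ$ and every $\K$-model extends to a $\K^\circ$-model.
\end{lemma}
\begin{proof}
Let $\K$ have height $\xi$, and put $\eta=\xi+\omega$. Choose a strongly compact $\theta$ such that the expanded $\eta$-parts of $\K$-models are the models of a sentence $\psi$ of $L_{\theta\theta}$.

Any model $W$ of $\psi$ which extends $M_\eta$ is a substructure of $N_\eta$ for some $\K$-model $N\ge M$. Indeed, embed $W$ into some $M_\eta F$ by Frayne's theorem, and glue the model generated by $W$ over $MF$.

A \emph{system} over $M$ is a set of fewer than $\theta$ atomic or negated atomic formulas with parameters in $M_\eta$. Let $\K^\circ$ consist of those $M$ for which every system that is satisfiable together with $\psi$ and the diagram of $M_\eta$ has a solution in $M_\eta$. By strong compactness, unsatisfiability is witnessed by fewer than $\theta$ elements of $M_\eta$. Hence $\K^\circ$ is defined by a sentence of $L_{\infty\infty}$, at height $\eta$. It is closed under unions of chains of large regular length. By the preceding paragraph, we can extend any $\K$-model to a $\K^\circ$-model by solving systems one at a time along such a chain. It follows that $\K\sqs\K^\circ$.

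Let $C\le A,B$ be $\K^\circ$-models. Consider $\psi$ together with the diagrams of $A_\eta$ and $B_\eta$, with common constants for $C_\eta$. Each part of this theory of size $<\theta$ is satisfiable in $B_\eta$, because its part from $A_\eta$ has a solution in $C_\eta$. By strong compactness there are a $\K$-model $N\ge B$ and an embedding $e:A_\eta\to N_\eta$ over $C_\eta$.

It remains to embed all of $A$. For $a\in A_\xi$, an element $c$ of $C$ and a standard relation $R$, the statement $R(a,c)$ says that $a$ belongs to $\{u\in V_\xi:R(u,c)\}$, which is an element of $C_\eta$. So the union of $e\res A_\xi$ and the identity on $C$ preserves all relations. By compactness it extends to an embedding of $A$ into a universe which includes $N$. Include that universe in a $\K^\circ$-model extending $N$. This is an amalgam, since the symbols are interpreted in the $\xi$-parts.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}

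Repeat Section~\ref{s:gen}, taking as conditions the pairs $\ang{\K,M}$ in which $\K$ is a frame in the new sense and has amalgamation. Whenever the proof constructs a frame $\K'$, pass to $(\K')^\circ$ and extend the model accordingly. In the proof of C7, define $\hK_j$ from $\hK^\circ$. Lemma~\ref{family} still holds, since each model obtained in its proof can be extended to a $\hK^\circ$-model. Thus C1--C7 hold, and $\dH\models\mathbf T$ by Theorem~\ref{assem}. By Lemma~\ref{sc}, an extension with an arbitrary frame can be absorbed.

\emph{Verification of $\TT$.} Since every set is equinumerous with a class, we may assume that $X\sq\dI$. Finite subsets of $\dI$ are internal, so $X$ and $\Gamma$ are both classes. Let them be named over $p_n=\ang{\K,M}$. For a $\K$-model $N$, call $Y\sq X^N$ \emph{admissible} if there is no $u\in\Gamma^N$ whose members in $N$ form a nonempty finite subset of $Y$. This property has finite character, and does not change when $N$ is extended.

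Let $\K'$ consist of the $\K$-models expanded by a maximal admissible set $t$. Clause (a) is clear. Given a chain of $\K'$-models $A$ over $W$, extend $\bigcup_At^A$ to a maximal admissible set in $W$. Its trace on each $A$ is $t^A$, by the maximality of $t^A$. Thus $\K\sqs\K'$. Absorb an expansion of $M$ to a $\K'$-model. Then $t$ is maximal admissible in all later $M^m$, so it names a set as required by $\TT$.

\emph{Verification of $\IP$.} Let $\gA\equiv\gB$ be as in $\IP$. As in the proof of C4, their base sets and interpretations form a family which belongs to $\dS$ and lies in the model $M$ of some $p_n=\ang{\K,M}$. In each universe $N\supseteq M$ this family determines structures $\gA^N$ and $\gB^N$, which grow elementarily with $N$. A sentence uses finitely many symbols. Its truth in $\gA$, computed in $\dH$, and its truth in $\gA^N$, computed in $\dS$, both agree with its internal truth in the corresponding finite reduct. The same holds for $\gB$. Hence $\gA^N\equiv\gB^N$ in $\dS$.

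Argue in $\dS$. By compactness, a partial elementary map from $\gA^N$ to $\gB^N$ extends, in a larger universe, to one whose domain includes $\gA^N$ and whose range includes $\gB^N$. Repeating this along a chain of $\K$-models of large regular length extends it to an isomorphism.

Let $\K'$, of sufficiently large height, consist of the $\K$-models with constants presenting two structures of the given language, and with an isomorphism between these structures. Clause (a) is clear. The preceding paragraph, applied to the union of the isomorphisms in a chain, proves $\K\sqs\K'$. Applied to the empty map, it gives an extension of $p_n$ with frame $\K'$, in which the constants present $\gA$ and $\gB$. Absorbing this extension yields an isomorphism of $\gA$ onto $\gB$ in $\dH$. \qed

\medskip
We do not know whether the large cardinals in Theorem~\ref{second} are needed, either for $\HST+\TT$ or for $\HST+\AC+\IP$.

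\end{document}
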